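\documentclass[10pt]{article}

\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lin}{\operatorname{span}}

\newtheorem{maintheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}

\title{Spinal Triangulations, Preimages of Simplices,\\ and a Short Proof of the Lifting Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Why does a star triangulation of the shadow of a polytope lift to a
triangulation of the whole polytope? Kerber, Tichy and Weitzer proved that it
does when the shadow is cast along a spine, a set of vertices of which no facet
misses more than one. We give a direct reason: each lifted simplex is the
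entire part of the polytope that lies over its shadow. This identity takes a
few lines to prove, and it yields their lifting theorem in full, including the
existence criterion, the classification and the volume formula. We also obtain
their formula for the volume of the Everest polytope from a single integral.
\end{abstract}

\section{Introduction}

\paragraph{Problem statement and results.}
Consider a $d$-dimensional polytope $\cP\subseteq\R^d$ and a set $U$ of $n$ of
its vertices. A triangulation of $\cP$ without new vertices is
\emph{$U$-spinal} if the points of $U$ are vertices of all its $d$-simplices.
The \emph{lifting theorem} of Kerber, Tichy and
Weitzer~\cite[Main Theorem~1]{KTW} says that such a triangulation exists
precisely when no facet of $\cP$ misses two points of $U$. It also identifies
the $U$-spinal triangulations with the star triangulations of the \emph{shadow}
$\hat\cP=\Phi(\cP)$, where $\Phi$ is the orthogonal projection that collapses
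$U$ to a point, and it gives the ratio of the volumes of $\cP$ and $\hat\cP$.

We derive the whole theorem from one identity. If $\sigma$ is the lift of a
maximal simplex $\hat\sigma$ of a star triangulation, or if $\sigma$ is a
maximal simplex of a spinal triangulation and $\hat\sigma$ is its shadow, then
\[
  \sigma=\cP\cap\Phi^{-1}(\hat\sigma).
\]
For example, a cube seen along a space diagonal is a hexagon made of six
triangles, and the part of the cube over each triangle is a tetrahedron. In
general, each facet of $\sigma$ is either parallel to the kernel of $\Phi$ or
contained in a facet of $\cP$. The identity shows at once that the lifted
simplices cover $\cP$, and that the shadows of the simplices of a spinal
triangulation meet face to face.

\paragraph{Number theoretic background.}
The motivation in~\cite{KTW} was a constant in the asymptotic count of sums of
$S$-units, which goes back to Everest~\cite{Everest}; see the
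survey~\cite{BFT}. This constant is the volume of the \emph{Everest polytope}.
It is evaluated in~\cite[Main Theorem~2]{KTW} by finding all vertices of that
polytope, recognizing it as the shadow of a product of simplices, and applying
the lifting theorem. We include a short calculation that needs neither the
vertices nor the lifting theorem. Its idea is classical. As explained in
Section~\ref{sec:conclusions}, the Everest polytope is one of Schneider's
higher-order difference bodies~\cite{Schneider}, and our calculation is an
exponentially weighted form of the double integration that Rogers and
Shephard~\cite{RS57} and Schneider used for such bodies.

\paragraph{Geometric background.}
The proof of the lifting theorem in~\cite{KTW} takes nine lemmas. It
characterizes spines by a covering property, shows that they pass to faces, and
proves by induction that a suitable pulling triangulation is spinal. Folding,
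injectivity of $\Phi$ on the remaining vertices, and lifting are then treated
separately. That an arbitrary lift covers $\cP$ is obtained last, by comparing
its volume with that of a spinal triangulation already known to exist.

The closest other work concerns \emph{special simplices}, where every facet
misses exactly one point of $U$. Athanasiadis~\cite[Sec.~3]{Athanasiadis} treats
them by an induction on pulling triangulations, and passes to the shadow by a
result of Reiner and Welker~\cite[Prop.~3.12]{RW}. Bruns and
R\"omer~\cite[Sec.~2]{BR} avoid the induction. They work in the cone over the
polytope and subtract from each point the largest possible multiples of the
special vectors. This moves the point into a subcomplex of the boundary, and
joining a triangulation of that subcomplex with the special vectors
triangulates the cone. A second argument shows that the projection is injective
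on a suitable union of cones. The device of choosing, for each $u\in U$, a
facet that misses $u$ appears in both~\cite{Athanasiadis} and~\cite{BR}, and we
use it too. Subdividing a polytope by the preimages of cells under a projection
is also standard, under the name \emph{pull-back}~\cite[Sec.~2]{HPPS}.

Our contribution is the observation that, along a spine, the pull-back of a
star triangulation is already the lift. With it, the proof needs no induction,
no pulling order, no decomposition of points and no volume comparison. The
existence of a spinal triangulation and the injectivity of $\Phi$ on the
vertices outside $U$ become consequences of lifting, and do not have to be
established beforehand.

\paragraph{Organization.}
Section~\ref{sec:concepts} fixes terminology and treats star triangulations.
Section~\ref{sec:spinal} proves the identity above and the lifting theorem.
The Everest polytope is the subject of Section~\ref{sec:everest}, and
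Section~\ref{sec:conclusions} relates both volume formulas to classical
inequalities.

\section{Geometric concepts}
\label{sec:concepts}

Throughout, $d\geq1$ and $V$ is the vertex set of a $d$-dimensional polytope
$\cP\subseteq\R^d$. Equivalently, $V$ is a finite full-dimensional set in convex
position and $\cP=\conv V$.

\paragraph{Polytopes and triangulations.}
We write $V(\cQ)$ for the vertex set of a polytope $\cQ$, and we count the empty
set as a face. We describe a \emph{triangulation} of $\cQ$ by its maximal
simplices, called \emph{cells}: these are finitely many simplices of dimension
$\dim\cQ$ with union $\cQ$, any two of which meet in a common face. The last
condition is equivalent to
\begin{equation}\label{eq:meet}
  \sigma\cap\sigma'\subseteq\conv\bigl(V(\sigma)\cap V(\sigma')\bigr)
  \qquad\text{for all cells }\sigma,\sigma'.
\end{equation}
A triangulation \emph{of a finite set} $X$ is a triangulation of $\conv X$ whose
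vertex set is exactly $X$. The vertices of $\cQ$ are extreme points, so they are
vertices of every triangulation of $\cQ$. We use two textbook facts about a
polytope $\cQ$ of positive dimension (see~\cite{Ziegler,DRS}).
\begin{itemize}
\item[(F1)] Each face other than $\cQ$ is the intersection of the facets that
contain it.
\item[(F2)] The set $V(\cQ)$ has a triangulation, and each triangulation of $\cQ$
restricts to a triangulation of each facet.
\end{itemize}
For a vertex $v$ of a full-dimensional simplex $\sigma$, the \emph{barycentric
coordinate} $\beta^\sigma_v$ is the affine function that is $1$ at $v$ and $0$
at the other vertices. A point lies in $\sigma$ exactly when all its barycentric
coordinates are nonnegative.

\paragraph{Spines.}
A set $U\subseteq V$ is a \emph{spine} if each facet of $\cP$ contains at least
$|U|-1$ of its points. A spine is affinely independent: by (F1) for the empty
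face, each $u\in U$ is missed by some facet, and the hyperplane of that facet
contains $U\setminus\{u\}$ but not $u$. A triangulation of $V$ is
\emph{$U$-spinal} if $U\subseteq V(\sigma)$ for every cell $\sigma$.

\paragraph{Star triangulations.}
A \emph{star triangulation with apex $p$} is a triangulation in which $p$ is a
vertex of every cell. The following properties are standard, and we prove them
for completeness.

\begin{lemma}\label{lem:star}
Let $p$ be a point of a full-dimensional polytope $\cQ\subseteq\R^k$.
\begin{itemize}
\item[(a)] The set $V(\cQ)\cup\{p\}$ has a star triangulation with apex $p$.
\item[(b)] If $\sigma$ is a cell of any star triangulation of $\cQ$ with apex $p$,
then $\beta^\sigma_p\geq0$ on $\cQ$.
\end{itemize}
\end{lemma}

\begin{proof}
Both parts are trivial for $k=0$, so let $k\geq1$.

(a) Triangulate $V(\cQ)$ and join $p$ to the $(k-1)$-simplices lying in the
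facets that miss $p$. For $x\in\cQ\setminus\{p\}$, the ray from $p$ through $x$
meets the union of these facets exactly once, at its last point in $\cQ$. Hence
the joins cover $\cQ$, and two of them meet in the join of $p$ with the
intersection of their bases.

(b) Suppose that $\beta^\sigma_p(x)<0$ for some $x\in\cQ$, and let $c$ be the
barycenter of the facet of $\sigma$ opposite to $p$. The half-open segment
$(c,x]$ avoids $\sigma$, so it lies in the union of the other cells. That union
is closed, so some cell $\sigma'\neq\sigma$ contains $c$. The proper face
$\sigma\cap\sigma'$ of $\sigma$ then contains both $c$ and $p$, which is
impossible.
\end{proof}

\section{Spinal triangulations}
\label{sec:spinal}

\paragraph{Shadows and lifts.}
Let $U$ be a spine with $n\geq1$ points, and translate so that $0\in U$. Let
$\Phi$ be the orthogonal projection onto $(\lin U)^\perp$, which has dimension
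$e:=d-n+1$. A hat denotes the image under $\Phi$, and star triangulations of
$\hat\cP$ or $\hat V$ always have apex $0$. The \emph{lift} of a star
triangulation of $\hat V$ replaces each cell $\tau$ by
$\conv\{v\in V:\hat v\in V(\tau)\}$. We write $\vol(U)$ for the
$(n-1)$-dimensional volume of $\conv U$; a point has $0$-dimensional volume $1$.

Let $W\subseteq V\setminus U$ have $e$ points and put $\sigma=\conv(U\cup W)$, so
that $\hat\sigma=\conv(\{0\}\cup\hat W)$. In an orthonormal basis adapted to
$\lin U$ and its complement, the matrix with columns $U\setminus\{0\}$ and $W$ is
block triangular. Taking its determinant gives
\begin{equation}\label{eq:det}
  d!\,\vol_d(\sigma)=(n-1)!\,\vol(U)\cdot e!\,\vol_e(\hat\sigma).
\end{equation}
In particular, $\sigma$ is a $d$-simplex if and only if $\hat\sigma$ is an
$e$-simplex. In that case, evaluation at the vertices of $\sigma$ shows that
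\begin{equation}\label{eq:bary}
  \beta^\sigma_w(x)=\beta^{\hat\sigma}_{\hat w}(\hat x)\quad(w\in W),
  \qquad
  \sum_{u\in U}\beta^\sigma_u(x)=\beta^{\hat\sigma}_0(\hat x).
\end{equation}

\paragraph{Preimages.}
The next lemma is the central step.

\begin{lemma}\label{lem:preimage}
Let $\sigma=\conv(U\cup W)$ be a $d$-simplex as above. If
$\sum_{u\in U}\beta^\sigma_u\geq0$ on $\cP$, then
$\sigma=\cP\cap\Phi^{-1}(\hat\sigma)$.
\end{lemma}

\begin{proof}
The zeros of this sum in $\cP$ form a face that contains $W$ and no point of $U$.
Given $u\in U$, use (F1) to choose a facet that contains this face and misses $u$.
As $U$ is a spine, the facet contains $U\setminus\{u\}$, and hence every vertex of
$\sigma$ except $u$. Its hyperplane is therefore $\{\beta^\sigma_u=0\}$, and so
$\beta^\sigma_u\geq0$ on $\cP$. If $x\in\cP$ and $\hat x\in\hat\sigma$, then the
remaining coordinates $\beta^\sigma_w(x)$ are nonnegative by~\eqref{eq:bary}, so
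$x\in\sigma$. The other inclusion is clear.
\end{proof}

\begin{maintheorem}[Lifting theorem, \cite{KTW}]\label{thm:lifting}
Let $V$ be the vertex set of a $d$-dimensional polytope $\cP\subseteq\R^d$, and let
$U\subseteq V$ have $n$ points. Then $V$ has a $U$-spinal triangulation if and only
if $U$ is a spine. If $U$ is a spine and $n\geq1$, then the $U$-spinal
triangulations of $V$ are precisely the lifts of the star triangulations of
$\hat V$, and
\[
  \binom{d}{n-1}\vol_d(\cP)=\vol(U)\,\vol_e(\hat\cP).
\]
\end{maintheorem}

\begin{proof}
In any triangulation, each facet of $\cP$ contains all but one of the vertices of
some cell, by (F2). So if a $U$-spinal triangulation exists, $U$ is a spine. For
$n=0$ the converse is part of (F2). From now on, let $U$ be a spine with $n\geq1$.

\emph{Lifting.} Take any star triangulation of $\hat\cP$ whose vertices lie in
$\hat V$, and fix one preimage in $V$ for each of its nonzero vertices. For each
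cell, let $\sigma$ be the convex hull of $U$ and the fixed preimages of the nonzero
vertices of that cell. Then the cell is $\hat\sigma$, and $\sigma$ is a $d$-simplex
by~\eqref{eq:det}. Lemma~\ref{lem:star}(b) gives $\beta_0^{\hat\sigma}\geq0$ on
$\hat\cP$, so $\sigma=\cP\cap\Phi^{-1}(\hat\sigma)$ by~\eqref{eq:bary} and
Lemma~\ref{lem:preimage}. Hence the simplices $\sigma$ cover $\cP$. To
check~\eqref{eq:meet}, let $x\in\sigma\cap\sigma'$ and
$w\in V(\sigma)\setminus V(\sigma')$. Then $w$ is the fixed preimage of a vertex
$\hat w\in V(\hat\sigma)\setminus V(\hat\sigma')$. Since
$\hat x\in\hat\sigma\cap\hat\sigma'$, we get
$\beta^\sigma_w(x)=\beta^{\hat\sigma}_{\hat w}(\hat x)=0$, as required. So the
simplices $\sigma$ form a $U$-spinal triangulation of $V$.

\emph{Existence and volume.} Apply this to a star triangulation of
$V(\hat\cP)\cup\{0\}\subseteq\hat V$, which exists by Lemma~\ref{lem:star}(a). We
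obtain a $U$-spinal triangulation, and summing~\eqref{eq:det} over its cells gives
the volume formula. Like every triangulation of $\cP$, it uses all of $V$. Thus
every point of $V\setminus U$ is one of the fixed preimages, which means that
\begin{equation}\label{eq:bijection}
  \text{$\Phi$ maps $V\setminus U$ bijectively onto $V(\hat\cP)\setminus\{0\}$.}
\end{equation}
So there was no choice of preimages, and the construction above is the lift. Hence
every lift is a $U$-spinal triangulation.

\emph{Folding.} Conversely, let $\cT$ be a $U$-spinal triangulation. Each $u\in U$
is an apex of $\cT$, so Lemmas~\ref{lem:star}(b) and~\ref{lem:preimage} give
$\sigma=\cP\cap\Phi^{-1}(\hat\sigma)$ for every cell $\sigma$. The shadows
$\hat\sigma$ cover $\hat\cP$, and by~\eqref{eq:det} they are $e$-simplices with
vertex set $\Phi(V(\sigma))\ni0$. If $y\in\hat\sigma\cap\hat\sigma'$, then any
preimage of $y$ in $\cP$ lies in $\sigma\cap\sigma'$, so it is a convex combination
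of common vertices of $\sigma$ and $\sigma'$. Projecting this combination
gives~\eqref{eq:meet} for $\hat\sigma$ and $\hat\sigma'$. The shadows therefore form
a star triangulation of $\hat V$, and by~\eqref{eq:bijection} its lift is $\cT$.
\end{proof}

\section{The Everest polytope}
\label{sec:everest}

In this section, $n$ and $s$ are arbitrary positive integers. Regard
$x\in\R^{ns}$ as a matrix with rows $x_i=(x_{i,1},\dots,x_{i,s})$ for
$1\leq i\leq n$, and put $x_{i,0}:=-(x_{i,1}+\dots+x_{i,s})$. With
\[
  m_j(x):=\max\{0,x_{1,j},\dots,x_{n,j}\}\quad(0\leq j\leq s),
  \qquad g:=m_0+\dots+m_s,
\]
the \emph{Everest polytope} is $\cE_{n,s}:=\{x\in\R^{ns}:g(x)\leq1\}$. Let
$\Delta:=\{y\in\R_{\geq0}^s:y_1+\dots+y_s\leq1\}$, a simplex of volume $1/s!$. Up
to signs, the substitution in the following proof is a homogeneous form of the
linear map that relates $\cE_{n,s}$ to a product of simplices in~\cite{KTW}.

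\begin{maintheorem}[\cite{KTW}]\label{thm:everest}
For all $n,s\geq1$,
\[
  \vol(\cE_{n,s})=\frac{((n+1)s)!}{(ns)!\,(s!)^{n+1}}.
\]
\end{maintheorem}

\begin{proof}
Let $C$ be the set of $(x,t)\in\R^{ns}\times\R^{s+1}$ with $t_j\geq m_j(x)$ for
$0\leq j\leq s$. Put $r:=t_0+\dots+t_s$ and $I:=\int_C\exp(-r)\,dt\,dx$. The
integrand is nonnegative, so we may integrate in any order. Integrating over $t$
first, and using $\{g\leq\lambda\}=\lambda\,\cE_{n,s}$ for $\lambda>0$, we get
\[
  I=\int_{\R^{ns}}\exp(-g(x))\,dx
   =\int_0^\infty\exp(-\lambda)\vol\{g\leq\lambda\}\,d\lambda
   =(ns)!\,\vol(\cE_{n,s}).
\]
Now pass to the variables $y_0:=(t_1,\dots,t_s)$, $r$, and $y_i:=y_0-x_i$ for
$1\leq i\leq n$. This linear substitution is triangular with determinant $\pm1$.
The coordinate sum of $y_0$ is $r-t_0$, and that of $y_i$ is $r-(t_0-x_{i,0})$. So
the inequalities $t_j\geq0$ and $t_j\geq x_{i,j}$ that define $C$ say exactly that
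$r\geq0$ and $y_0,\dots,y_n\in r\Delta$. Hence
\[
  I=\int_0^\infty\exp(-r)\Bigl(\frac{r^s}{s!}\Bigr)^{n+1}dr
   =\frac{((n+1)s)!}{(s!)^{n+1}}.\qedhere
\]
\end{proof}

\section{Conclusions and further remarks}
\label{sec:conclusions}

The proof of Main Theorem~\ref{thm:lifting} also describes the shadow and the
fibers over it. By~\eqref{eq:bijection}, every nonzero point of $\hat V$ is a vertex
of $\hat\cP$. In particular, $\hat V$ always satisfies the convex position
assumptions under which star triangulations are defined in~\cite{KTW}. By
Lemma~\ref{lem:preimage} and~\eqref{eq:bary}, the fiber of $\cP$ over a point $y$ of
a cell $\hat\sigma$ is a translate of $\beta^{\hat\sigma}_0(y)\conv U$. Taking $y=0$
gives $\cP\cap\lin U=\conv U$. The volume formula is therefore a case of equality in
the inequality
\[
  \vol_k(K\cap H)\,\vol_{d-k}(K|H^\perp)\leq\binom dk\vol_d(K)
\]
of Rogers and Shephard~\cite{RS58}, where $K\subseteq\R^d$ is a convex body, $H$ is a
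$k$-dimensional subspace, and $K|H^\perp$ is the orthogonal projection of $K$ onto
$H^\perp$.

Main Theorem~\ref{thm:everest} has a similar reading. We have $g(x)\leq1$ exactly
when $(x,t)\in C$ for some $t$ with $r=1$. By the substitution above,
\[
  \cE_{n,s}=\{x:\Delta\cap(\Delta+x_1)\cap\dots\cap(\Delta+x_n)\neq\emptyset\},
\]
which is the $n$th-order difference body of $\Delta$. Schneider~\cite{Schneider}
proved that the $n$th-order difference body of a convex body $K\subseteq\R^s$ has
volume at most $\binom{ns+s}{s}\vol(K)^n$, with equality exactly for simplices; see
also~\cite{HLPRY}. Once this identification is made, the value of Everest's constant
can thus be read off from his result of 1970. Neither inequality is used in the
proofs above.

\begin{thebibliography}{99}

\bibitem{Athanasiadis}
C.~A. Athanasiadis.
Ehrhart polynomials, simplicial polytopes, magic squares and a conjecture of Stanley.
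\emph{J. Reine Angew. Math.}, 583:163--174, 2005.

\bibitem{BFT}
F.~Barroero, C.~Frei, and R.~F. Tichy.
Additive unit representations in rings over global fields -- a survey.
\emph{Publ. Math. Debrecen}, 79:291--307, 2011.

\bibitem{BR}
W.~Bruns and T.~R\"omer.
$h$-vectors of Gorenstein polytopes.
\emph{J. Combin. Theory Ser. A}, 114:65--76, 2007.

\bibitem{DRS}
J.~A. De~Loera, J.~Rambau, and F.~Santos.
\emph{Triangulations: Structures for Algorithms and Applications}.
Springer, 2010.

\bibitem{Everest}
G.~R. Everest.
Counting the values taken by sums of $S$-units.
\emph{J. Number Theory}, 35:269--286, 1990.

\bibitem{HPPS}
C.~Haase, A.~Paffenholz, L.~C. Piechnik, and F.~Santos.
Existence of unimodular triangulations -- positive results.
\emph{Mem. Amer. Math. Soc.}, 270, 2021. arXiv:1405.1687.

\bibitem{HLPRY}
J.~Haddad, D.~Langharst, E.~Putterman, M.~Roysdon, and D.~Ye.
Affine isoperimetric inequalities for higher-order projection and centroid bodies.
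arXiv:2304.07859.

\bibitem{KTW}
M.~Kerber, R.~Tichy, and M.~Weitzer.
Constrained triangulations, volumes of polytopes, and unit equations.
arXiv:1609.05017. Conference version in \emph{Proc. SoCG 2017}.

\bibitem{RW}
V.~Reiner and V.~Welker.
On the Charney--Davis and Neggers--Stanley conjectures.
\emph{J. Combin. Theory Ser. A}, 109:247--280, 2005.

\bibitem{RS57}
C.~A. Rogers and G.~C. Shephard.
The difference body of a convex body.
\emph{Arch. Math.}, 8:220--233, 1957.

\bibitem{RS58}
C.~A. Rogers and G.~C. Shephard.
Convex bodies associated with a given convex body.
\emph{J. London Math. Soc.}, 33:270--281, 1958.

\bibitem{Schneider}
R.~Schneider.
Eine Verallgemeinerung des Differenzenk\"orpers.
\emph{Monatsh. Math.}, 74:258--272, 1970.

\bibitem{Ziegler}
G.~M. Ziegler.
\emph{Lectures on Polytopes}.
Springer, 1995.

\end{thebibliography}

\end{document}
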